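\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Di}{\Delta_\infty}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\nn}{\mathbf n}
\newcommand{\us}{\underline\sigma}
\newcommand{\os}{\overline\sigma}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

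\title[The infinity Laplacian with one-point measurements]{The Calder\'on problem for the infinity Laplacian with measurements at a single boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $-\Delta_\infty u+q(x)u=0$ in a bounded connected domain of $\R^n$, $n\ge2$, with $C^2$ boundary. We prove that every continuous potential $q$ is determined by the values of the Dirichlet-to-Neumann map at one arbitrary boundary point. No convexity, visibility or sign condition is imposed. It suffices to use the boundary data $t(e\cdot x+b+g)$, where $e$ and $b$ are fixed, $g$ is smooth and uniformly small, and $t\to\infty$. When the whole boundary is observed, affine data give an explicit reconstruction in the same generality. This extends a theorem of Y.-H.~Lin, who treated positive $C^2$ potentials in convex domains with measurements on the whole boundary.
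\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Di u=\langle D^2u\,Du,Du\rangle$ denote the infinity Laplacian. Given a bounded domain $\Omega\subset\R^n$ and a potential $q\in C(\Ob)$, we study viscosity solutions of
\begin{equation}\label{eq:forward}
\begin{cases}
-\Di u+q(x)u=0&\text{in }\Omega,\\
u=f&\text{on }\pO.
\end{cases}
\end{equation}
The Dirichlet-to-Neumann (DN) map sends $f$ to the outward normal derivative $\Lambda_q(f)=\partial_\nu u$. Lin \cite{Lin} proved that if $\Omega$ is convex with $C^2$ boundary and $q\in C^2(\Ob)$ is positive, then $q$ is determined by the functions $\Lambda_q(t\ell_{e,b})$ on all of $\pO$. Here
\[
\ell_{e,b}(x)=e\cdot x+b,
\]
the direction $e$ runs through $\mathbb S^{n-1}$, the offset $b>\sup_\Omega|x|$ is fixed, and $t\to\infty$.

\begin{question}
Does $\Lambda_q$ determine $q$ without convexity of the domain and without positivity or differentiability of the potential? How much of the boundary has to be observed?
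\end{question}

We show that none of these hypotheses is needed, and that one point of observation is enough.

\para{Earlier literature}
The problem is modelled on that of Calder\'on \cite{Cal}, which Sylvester and Uhlmann \cite{SU} solved for smooth conductivities when $n\ge3$. Large boundary data were used by C\^arstea and Ghosh \cite{CG} to reduce an inverse source problem for the Monge--Amp\`ere equation to the X-ray transform; see \cite{UZ} for rough sources. For \eqref{eq:forward}, the only earlier uniqueness theorem known to us is that of \cite{Lin}. From that paper we take the amplitude scaling, the use of barriers in a tube around a chord, and the combination of the directions $e$ and $-e$.

Salo and Tzou \cite{ST} showed that the flux at one point can determine a coefficient of a semilinear equation; see also \cite{Kian} for quasilinear equations. These works linearize to a uniformly elliptic equation, whose Poisson kernel is positive throughout the domain. In contrast, the linearization of $\Di$ at an affine function only sees one chord.

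We also use ideas from the theory of infinity harmonic functions, above all comparison with cones \cite{CEG}. Lemmas~\ref{lem:stab} and~\ref{lem:notch} are boundary relatives of the conical asymptotics of Savin, Wang and Yu \cite{SWY}, and Lemma~\ref{lem:liouville} is an oblique variant of a half-space theorem of Bhattacharya \cite{Bh}. The blow-up in Section~\ref{sec:layer} follows the pattern of the homogenization of oscillating Dirichlet data \cite{BaM,Fe}.

\para{Difficulties and ideas of the proof}
Large affine data, measured at a point $x_0$, need not detect a potential that is hidden from $x_0$; see Remark~\ref{rem:hidden}. Information must therefore be carried around corners. We cannot appeal to unique continuation or to a strong comparison principle, and we do not know that \eqref{eq:forward} is uniquely solvable.

Suppose that $q_1\ne q_2$. There is then a chord such that, for large data which are steepest along it, the two solutions have different slopes at one of its endpoints. The first idea is to convert this difference of Neumann data into a difference of Dirichlet data. Near the endpoint we cut many small conical notches into the datum, with a slope that lies between the two slopes. The steeper solution responds as if the datum had been lowered by the full depth of the notches, and the other solution as if it had been lowered by strictly less. If the two measurements at $x_0$ always agree, it follows that they do not react to the datum near that endpoint.

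The second idea is to construct data for which they do react. We join the chord to $x_0$ by a zigzag of chords, along which one $1$-Lipschitz function alternately rises and falls with slope one. We give the datum a conical vertex at each corner of the zigzag. At such a vertex, a gain of slope in one direction spreads to all directions, and so a perturbation is passed from each chord to the previous one.

\para{Mathematical formulation and main results}
From now on $n\ge2$, the set $\Omega\subset\R^n$ is bounded, open and connected with $C^2$ boundary, and potentials are real functions in $C(\Ob)$. A function on $\pO$ is called smooth if it is the restriction of a function in $C^\infty(\R^n)$.

Problem \eqref{eq:forward} has a largest solution $u^+_{q,f}$ and a smallest solution $u^-_{q,f}$ (Proposition~\ref{prop:extremal}). We fix either sign and put $\Lambda_q(f)=\partial_\nu u^\pm_{q,f}$. For positive $q$ this is the DN map of \cite{Lin}. In general, $\Lambda_q(f)(x)$ is an extreme value of $\partial_\nu u(x)$ over all solutions, so our results also apply to set-valued measurements.

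A \emph{chord} is a closed segment whose interior lies in $\Omega$ and which meets $\pO$ transversally at both endpoints.

\begin{theorem}[DN asymptotics on a chord]\label{thm:asymp}
Let $q\in C(\Ob)$ and $b\in\R$, and let $[x^-,x^+]$ be a chord with $x^+-x^-=Le$, $L>0$, $|e|=1$. Then the limit
\[
H_q(e,b;x)=\lim_{t\to\infty}t\,\big[\Lambda_q(t\ell_{e,b})(x)-t\,e\cdot\nu(x)\big]
\]
exists at $x=x^\pm$, and
\begin{equation}\label{eq:H}
|e\cdot\nu(x^\pm)|\,H_q(e,b;x^\pm)=\frac1L\int_{[x^-,x^+]}q(z)\,\ell_{e,b}(z)\,|z-x^\mp|\,ds(z).
\end{equation}
\end{theorem}

Our main result is the following.

\begin{theorem}[Uniqueness from one boundary point]\label{thm:main}
Let $q_1,q_2\in C(\Ob)$. Fix $x_0\in\pO$, $e\in\mathbb S^{n-1}$, $b\in\R$, $\delta>0$ and a sequence $t_k\to\infty$. Suppose that
\begin{equation}\label{eq:hyp}
\Lambda_{q_1}(t_kf)(x_0)=\Lambda_{q_2}(t_kf)(x_0)
\end{equation}
for all $k$ and all smooth $f$ with $|f-\ell_{e,b}|<\delta$ on $\pO$. Then $q_1=q_2$ in $\Omega$.
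\end{theorem}

Only the measurement is localized here; the Dirichlet data live on the whole boundary. If the whole boundary is also observed, exactly affine data suffice. Write $Q=q\mathbf 1_\Omega$ and $\mathcal XQ(e,y)=\int_\R Q(y+se)\,ds$.

\begin{corollary}[Reconstruction from affine data]\label{cor:rec}
Let $q\in C(\Ob)$ and $b\ne0$. For every $e\in\mathbb S^{n-1}$ and almost every $y\in e^\perp$,
\[
\mathcal XQ(e,y)=\frac1{2b}\sum_{x\in\pO\cap(y+\R e)}|e\cdot\nu(x)|\,\big[H_q(e,b;x)+H_q(-e,b;x)\big].
\]
Moreover, $q$ is determined by $\Lambda_q(t\ell_{\pm e,b})$, with $t$ large and $e$ in any nonempty open subset of $\mathbb S^{n-1}$.
\end{corollary}

\para{Organization of the paper}
Section~\ref{sec:forward} treats the forward problem, and Section~\ref{sec:slopes} the stability of boundary slopes. Theorem~\ref{thm:asymp} and Corollary~\ref{cor:rec} are proved in Section~\ref{sec:tube}. We construct the zigzag in Section~\ref{sec:chain} and propagate a perturbation along it in Section~\ref{sec:prop}. Section~\ref{sec:layer} analyzes the notches, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

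\section{The forward problem and extremal solutions}\label{sec:forward}

We write $\nn=-\nu$ and $\hat p=p/|p|$. At a boundary point, $p_\top$ is the tangential part of $p$, and $p$ is \emph{inward} if $p\cdot\nn>0$. A \emph{cap} is a set $\Sigma=\pO\cap\overline B_\rho(x)$ with $x\in\pO$ and $\rho$ small, and $\Lip(g;\Sigma)$ is the Euclidean Lipschitz constant of $g$ on $\Sigma$.

Let $d(x,y)$ be the length of a shortest path from $x$ to $y$ in $\Ob$. This function is continuous. The term \emph{$\lambda$-Lipschitz} always refers to $d$. An ordered pair $(y',y)$ of distinct boundary points is \emph{tight} for a $\lambda$-Lipschitz function $f$ if $f(y')-f(y)=\lambda d(y',y)$. Note that a chord remains a chord when its endpoints are moved slightly along $\pO$.

All differential inequalities are meant in the viscosity sense, for continuous functions. We use the following known facts.
\begin{enumerate}[(F1)]
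\item For a constant $c$, the equation $\Di u=c$ in a bounded open set satisfies the comparison principle and is solvable for all continuous Dirichlet data \cite{Je,LW}.
\item Bounds on $|u|$ and $|\Di u|$ give an interior Lipschitz bound \cite[Theorem~2.4]{BM}. The barriers $A|z-y|-B|z-y|^2$ at boundary points $y$ then show that a family with such bounds and with equicontinuous boundary values is equicontinuous up to the boundary.
\item If $u\in C(\Ob)$, $\Di u\in C(\Omega)\cap L^\infty(\Omega)$ and $u|_{\pO}$ is differentiable at $x\in\pO$, then $u$ is differentiable at $x$ \cite{Ho}.
\item If $\Di u=0$ near $\overline B_r(z)$, then $u(z)-\min_{\partial B_r(z)}u$ is at least $r\limsup_{x\to z}|u(x)-u(z)|/|x-z|$ \cite{CEG}.
\end{enumerate}

A subsolution of \eqref{eq:forward} is a function $v\in C(\Ob)$ with $\Di v\ge qv$ in $\Omega$ and $v\le f$ on $\pO$. Supersolutions are defined by the reverse inequalities.

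\begin{proposition}[Extremal solutions]\label{prop:extremal}
Let $q\in C(\Ob)$ and $f\in C(\pO)$. The supremum $u^+_{q,f}$ of all subsolutions and the infimum $u^-_{q,f}$ of all supersolutions solve \eqref{eq:forward}. All solutions are bounded in terms of $\Omega$, $\|q\|_\infty$ and $\|f\|_\infty$.
\end{proposition}

\begin{proof}
Let $v$ be a subsolution with $m=\max v>\|f\|_\infty$. Then $\Di v\ge-\|q\|_\infty m$ in $\{v>\|f\|_\infty\}$. Since $\Di|x|^{4/3}$ is a positive constant, comparison gives $m\le\|f\|_\infty+Cm^{1/3}$. Thus there is $m_0$ such that all subsolutions are at most $m_0$ and all supersolutions are at least $-m_0$.

Let $v_\pm$ solve $\Di v_\pm=\mp\|q\|_\infty m_0$ with datum $f$. After enlarging $m_0$ we have $|v_\pm|\le\|f\|_\infty+Cm_0^{1/3}\le m_0$. Hence $v_-$ is a subsolution and $v_+$ is a supersolution. If $v$ is any subsolution, then $\max(v,v_-)$ is a subsolution of modulus at most $m_0$, so it lies below $v_+$ by (F1). Likewise every supersolution lies above $v_-$. Perron's method between an ordered subsolution and supersolution needs no monotonicity in $u$ \cite[Theorem~3.1 and its proof]{BM}, and it shows that $u^\pm_{q,f}$ are solutions.
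\end{proof}

Both extremal solutions are nondecreasing in $f$, and
\begin{equation}\label{eq:scaling}
u^\pm_{q,tf}=t\,u^\pm_{q/t^2,f}\quad(t>0),\qquad u^\pm_{q,-f}=-u^\mp_{q,f}.
\end{equation}
Let $u_f$ be the infinity harmonic function with datum $f$. By (F1) and (F2),
\begin{equation}\label{eq:conv}
\Di u_j=\eps_jqu_j,\quad\eps_j\to0,\quad u_j|_{\pO}\to f\quad\Longrightarrow\quad u_j\to u_f,
\end{equation}
where both convergences of functions are uniform.

\begin{lemma}[Lipschitz data]\label{lem:lip}
Let $a\in\pO$, $A\in\R$ and $\lambda>0$.
\begin{enumerate}[\rm(i)]
\item If $\pm f\le A+\lambda d(a,\cdot)$ on $\pO$, then $\pm u_f\le A+\lambda d(a,\cdot)$ in $\Ob$. If $f$ is $\lambda$-Lipschitz, so is $u_f$.
\item Let $f$ be $\lambda$-Lipschitz, $z\ne a$, $[a,z]\subset\Ob$ and $u_f(z)=f(a)-\lambda|z-a|$. Then $z\in[a,y]$ for some tight pair $(a,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
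For $x\in\Ob$, the function $d(x,\cdot)$ is locally a minimum of Euclidean cones in $\Omega\setminus\{x\}$, so it is infinity superharmonic there. Comparison, first for $x\in\pO$ and then for $x\in\Omega$, gives (i).

For (ii), let $y$ be the farthest point of the ray from $a$ through $z$ that has the properties assumed of $z$. If $y\in\Omega$, then (F4) gives a nearby point $y'\ne y$ with $u_f(y')\le u_f(y)-\lambda|y'-y|$. By the Lipschitz bound, the path $a,y,y'$ is a shortest path, so it has no corner at $y$. This contradicts the choice of $y$.
\end{proof}

\section{Stability of boundary slopes}\label{sec:slopes}

For $u\in C(\Ob)$ and $x\in\pO$, let $\partial u(x)$ be the set of $p\in\R^n$ such that $u(z)\ge u(x)+p\cdot(z-x)-o(|z-x|)$ in $\Ob$. Put
\[
\us_u(x)=\sup\{|p|:p\in\partial u(x)\text{ inward}\},\qquad
\os_u(x)=\limsup_{z\to x}\frac{u(z)-u(x)}{|z-x|}.
\]
Then $\us_u\le\os_u$. If $u$ is differentiable at $x$ and $Du(x)$ is inward, both equal $|Du(x)|$.

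Let $\Sigma=\pO\cap\overline B$ be a cap. We denote by $\mathcal A=\mathcal A(\kappa,A)$ the class of functions $g$ on $\Sigma$ with $\Lip(g;\Sigma)\le\kappa$ that extend to $\overline B$ in such a way that $|Dg|\le A$ and $g+A|\cdot|^2$ is convex. For $y\in\pO\cap B$, let $\partial g(y)$ be the convex set of tangent vectors $\xi$ with $g(y')\ge g(y)+\xi\cdot(y'-y)-o(|y'-y|)$ on $\Sigma$. Each such $\xi$ is the tangential part of a subgradient of the extension. Since $\pO$ is $C^2$, there is a constant $A'$, common to the whole class, such that
\begin{equation}\label{eq:semi}
|\xi|\le\kappa,\qquad g(y')\ge g(y)+\xi\cdot(y'-y)-A'|y'-y|^2\quad(y'\in\Sigma).
\end{equation}
For $\mu>\kappa$ define
\[
E_\mu g(z)=\min_{y\in\Sigma}\big(g(y)+\mu|z-y|\big).
\]
A minimizer satisfies $(\mu-\kappa)|y-x|\le2\mu|z-x|$ for every $x\in\Sigma$. If $g$ is $C^2$, with tangential gradient $\xi$ at $x\in\pO\cap B$, it follows that
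\begin{equation}\label{eq:E}
E_\mu g(z)=g(x)+\big(\xi+\sqrt{\mu^2-|\xi|^2}\,\nn(x)\big)\cdot(z-x)+O(|z-x|^2),\quad z\in\Ob.
\end{equation}

\begin{lemma}[Spreading and stability of slopes]\label{lem:stab}
Let $u\in C(\Ob)$ satisfy $|\Di u|\le K$ and $f:=u|_\Sigma\in\mathcal A$. Let $x\in\pO\cap B$ and $\mu>\kappa$. There is $\eta>0$ such that the following holds whenever $|\Di v|\le K$, $|v-u|\le\eta$ in $\Ob$, $g\in\mathcal A$ and $|g-f|\le\eta$.
\begin{enumerate}[\rm(a)]
\item If $\os_u(x)<\mu$ and $v\le g$ on $\Sigma$, then $v\le E_\mu g$ in $\Ob\cap\overline B_\eta(x)$.
\item If $\us_u(x)>\mu$ and $v\ge g$ on $\Sigma$, then $v\ge E_\mu g$ in $\Ob\cap\overline B_\eta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $B_0>K/\mu^2$. For (a), choose $\mu'$ between $\max(\kappa,\os_u(x))$ and $\mu$. For small $\rho$ we have $u\le u(x)+\mu'|\cdot-x|$ in $\Ob\cap B_{2\rho}(x)$, and $\psi=g(y)+\mu|\cdot-y|-B_0|\cdot-y|^2$ satisfies $\Di\psi<-K$ in $\Omega\cap B_\rho(y)$. If $\eta$ and $|y-x|$ are small compared with $\rho$, then $v\le\psi$ on the boundary of this set, hence inside. Taking for $y$ a minimizer in $E_\mu g(z)$ proves (a).

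For (b), choose an inward $p^0\in\partial u(x)$ with $|p^0|>\mu$. Then $p^0_\top\in\partial f(x)$, so $|p^0_\top|\le\kappa$. With $\kappa'=(\kappa+\mu)/2$ we obtain
\begin{equation}\label{eq:descent}
u(z)\ge u(x)-\kappa'|z-x|\quad\text{near }x.
\end{equation}
Fix $L$ with $\mu(L-1)>\kappa'(L+1)+1$.

\step{Step 1: one cone}
Let $v_j\to u$ and $g_j\to f$ uniformly, where $|\Di v_j|\le K$, $g_j\in\mathcal A$ and $v_j\ge g_j$ on $\Sigma$. Let $y_j\to x$ in $\pO$, and let $p_j\to p$ be inward vectors at $y_j$ with $(p_j)_\top\in\partial g_j(y_j)$. Assume that
\begin{equation}\label{eq:gain}
\mu\le|p|<p'\cdot\hat p\quad\text{for some }p'\in\partial u(x).
\end{equation}
Put $z_j=y_j+\rho\hat p_j$, $s=|\cdot-z_j|$ and
\[
\psi_j=g_j(y_j)+|p_j|(\rho-s)+B_0(\rho-s)^2.
\]
We claim that $v_j\ge\psi_j$ in $\Ob\cap B_{L\rho}(z_j)$ if $\rho$ is small and then $j$ is large.

Away from $z_j$ we have $\Di\psi_j=2B_0(|p_j|+2B_0(\rho-s))^2>K$. At $z_j$ the inequality follows from \eqref{eq:gain}. On $\{s=L\rho\}$ it follows from \eqref{eq:descent} and the choice of $L$. Finally, $\hat p_j$ is uniformly transversal to $\pO$, because $|(p_j)_\top|\le\kappa<\mu$. For $y\in\pO\cap B_{L\rho}(z_j)$ this gives
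\[
\rho-s(y)\le\hat p_j\cdot(y-y_j)-c\,|y-y_j|^2/\rho,
\]
with $c>0$ independent of $\rho$ and $j$. Also $|\rho-s(y)|\le|y-y_j|$. By \eqref{eq:semi}, $\psi_j(y)\le g_j(y)\le v_j(y)$ for small $\rho$. The claim follows by comparison.

\step{Step 2: rotation}
Apply Step 1 to constant sequences. The barrier touches $u$ at $x$ and has gradient $p$ there. Thus every inward $p$ with $p_\top\in\partial f(x)$ that satisfies \eqref{eq:gain} belongs to $\partial u(x)$.

Fix $\mu'\in(\mu,|p^0|)$ and $\xi\in\partial f(x)$. Define inward vectors $p^0,\dots,p^m$ by interpolating linearly between $p^0_\top$ and $\xi$ for the tangential parts, and between $|p^0|$ and $\mu'$ for the lengths. Consecutive directions differ by $O(1/m)$. For large $m$,
\[
p^i\cdot\hat p^{\,i+1}\ge|p^i|-C/m^2>|p^i|-(|p^0|-\mu')/m=|p^{i+1}|.
\]
By induction, $\partial u(x)$ contains the inward vector with tangential part $\xi$ and length $\mu'$.

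\step{Step 3: conclusion}
If (b) fails, there are $v_j,g_j$ as in Step 1 and points $x_j\to x$ of $\Omega$ with $v_j(x_j)<E_\mu g_j(x_j)$. Let $y_j$ be a minimizer for $E_\mu g_j(x_j)$, and put $p_j=\mu(x_j-y_j)/|x_j-y_j|$. Minimality gives $(p_j)_\top\in\partial g_j(y_j)$. Thus $p_j$ is uniformly transversal, and it is inward since $x_j\in\Omega$. Along a subsequence $p_j\to p$, and $p_\top\in\partial f(x)$ by \eqref{eq:semi}. Step 2 with $\xi=p_\top$ gives \eqref{eq:gain}. Then Step 1 yields $v_j(x_j)\ge\psi_j(x_j)\ge g_j(y_j)+\mu|x_j-y_j|$, a contradiction.
\end{proof}

\begin{corollary}[Continuity of the normal derivative]\label{cor:cont}
Let $u_j\to u$ uniformly with $|\Di u_j|\le K$. Suppose that all these functions have the same smooth trace near $x\in\pO$ and are differentiable at $x$. If $\partial_\nu u(x)\ne0$, then $\partial_\nu u_j(x)\to\partial_\nu u(x)$.
\end{corollary}

\begin{proof}
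After a change of sign, $Du(x)$ is inward. On a small cap the trace has Lipschitz constant $\kappa<|Du(x)|$. Apply Lemma~\ref{lem:stab} and \eqref{eq:E} with $\mu$ slightly above and slightly below $|Du(x)|$.
\end{proof}

\begin{lemma}[A Hopf lemma along a chord]\label{lem:hopf}
Let $z_0$ be an interior point of a chord $[x,a]$, let $\Sigma$ be a cap centered at $x$, and let $C=A-d(a,\cdot)$ with $A\in\R$. There is $\eta>0$ such that every infinity harmonic $v\in C(\Ob)$ with
\[
v\ge C-\eta\ \text{ in }\Omega,\quad v\ge C\ \text{ on }\Sigma,\quad v(x)=C(x),\quad v(z_0)>C(z_0)
\]
satisfies $\us_v(x)>1$.
\end{lemma}

\begin{proof}
Let $\rho=|z_0-x|$ and $p=(a-x)/|a-x|+\beta\nn(x)$, where $\beta\ge0$. Consider the cone
\[
C_\beta(z)=C(x)+|p|\big(\rho-|z-x-\rho\hat p|\big)
\]
in the intersection $T$ of $\Omega$ with a thin neighborhood of $[x,z_0]$. In $\overline T$ we have $C=A-|\cdot-a|\ge C_0$, with equality only on $[x,z_0]$. Hence $C-C_0\ge2\eta$ on $\partial T\cap\Omega$ for some $\eta>0$. By transversality, $C-C_0\ge c|\cdot-x|^2$ on $\partial T\cap\pO\subset\Sigma$. On the latter set $|C_\beta-C_0|\le c'\beta|\cdot-x|^2$, because the two cones have the same value and tangential gradient at $x$.

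For small $\beta>0$ we conclude that $v\ge C_\beta$ on $\partial T$. By continuity this also holds at the vertex $x+\rho\hat p$. Therefore $v\ge C_\beta$ in $T$ and $p\in\partial v(x)$, where $p$ is inward and $|p|>1$.
\end{proof}

\section{Chord-tube barriers and X-ray reconstruction}\label{sec:tube}

Fix a chord $[a,a']$ with $a'=a+L\omega$, $|\omega|=1$, $L>0$, and numbers $m\in\R$ and $\kappa<1$. Put
\begin{equation}\label{eq:I}
I(q)=\frac1L\int_0^Ls\,(m-s)\,q(a+s\omega)\,ds.
\end{equation}
For $\rho>0$, let $\mathcal T_\rho\subset C(\pO)\times[1,1+\rho]\times\pO$ be the set of triples $(f,\lambda,y)$ such that:
\begin{itemize}
\item $f$ is $\lambda$-Lipschitz and $|f(a)-m|\le\rho$;
\item $\Lip(f;\Sigma)\le\kappa$ for the caps $\Sigma$ of radius $\sqrt\rho$ centered at $a$ and $a'$;
\item every tight pair $(a,y')$ satisfies $|y'-a'|\le\rho/2$;
\item $(a,y)$ is tight, and no other tight pair has second entry $y$.
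\end{itemize}

\begin{proposition}[Slope at the end of a steepest chord]\label{prop:slope}
Let $q\in C(\Ob)$ and $\eta>0$. For every sufficiently small $\rho$ and every compact subset of $\mathcal T_\rho$ there is $\eps_0>0$ with the following property. If $(f,\lambda,y)$ lies in this subset and $0<\eps<\eps_0$, then every solution of $\Di u=\eps qu$ with datum $f$ satisfies
\[
\lambda-\eps(I(q)+\eta)<\us_u(y)\le\os_u(y)<\lambda-\eps(I(q)-\eta).
\]
\end{proposition}

\begin{proof}
Let $T=\{z\in\Omega:\dist(z,[a,a'])<\rho\}$. Its boundary consists of two faces in $\pO$, which lie within $O(\rho)$ of $a$ and $a'$, and a compact lateral part $\Gamma$ at distance $\rho$ from the chord. We first show that
\begin{equation}\label{eq:lateral}
f(a)-\lambda|z-a|<u_f(z)<f(y)+\lambda|z-y|\quad\text{on }\Gamma.
\end{equation}
If $[a,z]\subset\Ob$, the first inequality follows from Lemma~\ref{lem:lip}, since equality would place $z$ within $\rho/2$ of the chord. Otherwise, transversality gives $\rho\le|z-a|\le C\rho$, and then $\dist(z,\pO)\le C\rho^2$. In that case $u_f(z)\ge f(a)-\kappa|z-a|-C\rho^2$, which suffices. The second inequality is proved in the same way.

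Let $G(s)=(m-s)q(a+s\omega)$, extended continuously to $\R$. Let $W_\pm$ solve
\[
W_\pm''=G\mp\eta/L,\qquad W_\pm(0)=W_\pm(L)=0.
\]
Then $W_\pm'(L)=I(q)\mp\eta/2$. Take a smooth $\zeta$ with $\zeta(s)=0$ for $s\le L/3$ and $\zeta(s)=1$ for $s\ge2L/3$. For $x\in\{a,y\}$ and $z\in\overline T$ with $|z-x|\ge L/4$, let $R_x(z)=L+O(\rho)$ be the length of the chord from $x$ through $z$. This is a $C^2$ function, constant on rays from $x$. With $s=|z-a|$ and $s'=|z-y|$, define
\begin{align*}
\psi_-&=f(a)-\lambda s+\eps\big[W_-(s)-\zeta(s)W_-(R_a)\big],\\
\psi_+&=f(y)+\lambda s'+\eps\big[W_+(L-s')-\zeta(s')W_+(L-R_y)\big].
\end{align*}
The Hessian of a cone annihilates its gradient, and each barrier is radial near its vertex. So $\eps^{-1}\Di\psi_\pm$ is $\lambda^2$ times the second radial derivative of the bracket, up to $O(\eps)$. This gives
\[
\eps^{-1}\Di\psi_\pm=G(s)\mp\eta/L+o_\rho(1)+O(\eps)\quad\text{in }T.
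\]
Since $u_f$ is $\lambda$-Lipschitz and $(a,y)$ is tight, $u_f=m-s+O(\rho)$ in $T$. By \eqref{eq:conv}, $qu=G(s)+o_\rho(1)+o_\eps(1)$. Choosing $\rho$ and then $\eps$ small, we obtain $\Di\psi_+<\eps qu<\Di\psi_-$ in $T$.

On the face containing its vertex, each barrier is correctly ordered with $f$ because $\kappa<1$. On the opposite face the bracket vanishes, and the ordering follows from the Lipschitz bound. On $\Gamma$ it follows from \eqref{eq:lateral} and \eqref{eq:conv}, uniformly on compact subsets of $\mathcal T_\rho$. The strict differential inequalities exclude an interior minimum of $u-\psi_-$ or $\psi_+-u$, whatever the sign of $q$. Hence $\psi_-\le u\le\psi_+$ in $T$, with equality at $y$. It follows that
\[
\us_u(y)\ge|D\psi_-(y)|\ge\lambda-\eps W_-'(|y-a|),\qquad\os_u(y)\le\lambda-\eps W_+'(L).
\]
Since $|y-a|=L+O(\rho)$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
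Take $a=x^+$, $a'=x^-$, $m=\ell_{e,b}(a)$, and $\kappa<1$ larger than $|e_\top|$ at both endpoints. Then $(\ell_{e,b},1,x^-)\in\mathcal T_\rho$ for all small $\rho$. Let $\eps=t^{-2}$ and $u=t^{-1}u^\pm_{q,t\ell_{e,b}}$. By \eqref{eq:scaling}, (F3) and Proposition~\ref{prop:slope}, the vector $Du(x^-)$ is inward and has length $1-\eps I(q)+o(\eps)$. Its tangential part is $e_\top$. Therefore
\[
\partial_\nu u(x^-)=e\cdot\nu+\eps I(q)/|e\cdot\nu|+o(\eps),
\]
which is \eqref{eq:H} at $x^-$. The same argument for $-u$ gives \eqref{eq:H} at $x^+$.
\end{proof}

\begin{lemma}[Chord integrals]\label{lem:xray}
If $q\in C(\Ob)$ integrates to zero over every chord with direction in a nonempty open set $E\subset\mathbb S^{n-1}$, then $q=0$.
\end{lemma}

\begin{proof}
By Sard's theorem, almost every line parallel to $e$ is transversal to $\pO$, and so meets $\Ob$ in finitely many disjoint chords. Thus $\mathcal XQ(e,\cdot)=0$ almost everywhere for $e\in E$. By Fubini's theorem, $\widehat Q$ vanishes on $\bigcup_{e\in E}e^\perp$. This set has interior points and $\widehat Q$ is real analytic, so $Q=0$.
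\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
The sum of \eqref{eq:H} over the two endpoints is the integral of $q\ell_{e,b}$ over the chord. Since $\ell_{e,b}+\ell_{-e,b}=2b$, the directions $\pm e$ together give the integral of $q$. Summing over the chords of a transversal line proves the formula, and Lemma~\ref{lem:xray} gives uniqueness.
\end{proof}

\section{Chord geometry in nonconvex domains}\label{sec:chain}

\begin{proposition}[A chain of tight chords]\label{prop:chain}
Let $x_0\in\pO$ and $\delta>0$. Let $[a^-,a^+]$ be a chord, and let $e$ be the unit vector from $a^-$ to $a^+$. There are distinct points $x_0,x_1,\dots,x_N\in\pO$, $N\ge3$, and values $f(x_i)$ such that, with $\varsigma_i=(-1)^{N-1-i}$,
\begin{enumerate}[\rm(i)]
\item $|f(x_i)-e\cdot x_i|<\delta$ for all $i$, and $|x_{N-1}-a^+|+|x_N-a^-|<\delta$;
\item $[x_{i-1},x_i]$ is a chord and $f(x_i)-f(x_{i-1})=\varsigma_i|x_i-x_{i-1}|$;
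\item $|f(x_i)-f(x_j)|<d(x_i,x_j)$ if $|i-j|\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may replace the chord by a nearby one. So we assume that $x_0\ne a^\pm$ and that $e$ avoids a given null set. A \emph{fiber} is a connected component of the intersection of $\Ob$ with a line parallel to $e$. It is \emph{regular} if it is a chord, and \emph{singular} otherwise.

\step{Step 1: a path of fibers}
Call a two-dimensional plane $\Pi$ parallel to $e$ \emph{good} if it is transversal to $\pO$ and each line of $\Pi$ parallel to $e$ is tangent to the curve $\Pi\cap\pO$ in at most one point, at which the curvature is nonzero. Almost every plane is transversal to $\pO$, by Sard's theorem for the $C^2$ projections $\pO\to\R^{n-2}$. In such a plane, almost every direction is a regular value of the $C^1$ tangent map of the curve. Among these directions, those of bitangent lines are isolated, since rotating the direction separates two tangency points transversally at a nonzero rate. By Fubini's theorem, for almost every $e$, almost every plane parallel to $e$ is good. By Sard's theorem for the radial projection from $x_0$, we may also assume that the fiber of $x_0$ is regular.

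A singular fiber of positive length in a good plane has transversal ends and exactly one interior tangency. Choose coordinates $(s,y)$ in the plane, with $s$ along $e$, in which
\[
\Omega\cap\Pi=\{y>-\gamma(s)\}\ \text{ near the tangency},\qquad\gamma(0)=\gamma'(0)=0,\quad\gamma''>0.
\]
The nearby fibers in $\Pi$ are regular and form three families: \emph{left} ($y<0$, $s<0$), \emph{long} ($y>0$) and \emph{right} ($y<0$, $s>0$). We order the families in this way.

There is a path of fibers $S_\tau$ from the fiber of $x_0$ to $[a^-,a^+]$, parametrized by the length of its projection to $e^\perp$, with the following property. It meets finitely many singular fibers, each only once, and near each of them it moves in a good plane from one of the three families to a different one. Indeed, if $n=2$, the fibers form a finite connected graph, and we take a simple path in it. If $n\ge3$, join the two chords by a polygonal path in $\Omega$ whose first and last edges are so short that they meet only regular fibers. Choose the intermediate vertices generically. Then they lie on regular fibers, each remaining edge spans with $e$ a good plane, and no edge meets a singular fiber met by another edge.

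Around each singular time we fix a short parameter interval, called its \emph{zone}. The zone is \emph{increasing} if the path passes to a later family, and \emph{decreasing} otherwise.

\step{Step 2: links}
For small $h>0$, choose parameters with spacing between $h$ and $4h$, including both ends of the path and staying at least $h$ away from the singular times. If the path passes directly between the left and right families, insert the long fiber at $y=h$. We obtain chords $[a_i^-,a_i^+]$, $0\le i\le m$, oriented by $e$, with $m=O(1/h)$. The first has $x_0$ as an endpoint and the last is $[a^-,a^+]$. Define
\[
c(x,x')=d(x,x')-e\cdot(x-x')\ge0,\qquad c_{ij}=c(a_i^+,a_j^-).
\]
The function $c$ satisfies the triangle inequality. A pair $(i,j)$ with $i\ne j$ is \emph{forbidden} if both indices lie in one increasing zone and $i>j$, or in one decreasing zone and $i<j$. It is a \emph{link}, of cost $c_{ij}$, if it is not forbidden and $[a_j^-,a_i^+]$ is a chord.

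Consider a pair in a zone that is not forbidden. Up to symmetry there are three cases.
\begin{itemize}
\item Both fibers are long. Then $[a_j^-,a_i^+]$ lies in $\{y>0\}$ and is a chord.
\item The fiber $i$ is left, and the fiber $j$ is left or long with a larger value of $y$. Starting from $a_i^+=(s_i,-\gamma(s_i))$, where $s_i<0$, the segment moves with $s$ decreasing and $y$ increasing. It leaves the boundary transversally and stays above the graph of $-\gamma$, so it is a chord. The case in which $j$ is right and $i$ is right or long is symmetric.
\item The fiber $i$ is left and $j$ is right. Then $|i-j|\ge2$ and $c_{ij}\ge e\cdot(a_j^--a_i^+)\ge c_0\sqrt h$ with $c_0>0$.
\end{itemize}
Near a regular fiber every such segment is a chord. Consequently, any two consecutive indices form a link in at least one order. Its cost is $O(h^2)$, since the lateral offset is $O(h)$ and the length is bounded below.

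We also claim that, for fixed $C$ and small $h$,
\begin{equation}\label{eq:link}
\text{every pair that is not forbidden and has $c_{ij}\le Ch$ is a link.}
\end{equation}
Take a sequence of such pairs with $h\to0$ and with convergent parameters and endpoints. The limits of $a_i^+$ and $a_j^-$ have cost zero, so they lie on one fiber $S$. Thus both limiting parameters correspond to $S$. If $S$ is regular, both chords converge to $S$ and the pair is a link. If $S$ is singular, both indices lie in its zone, because $S$ is met only once. The third case above is excluded by the cost. This proves \eqref{eq:link}.

\step{Step 3: a chain of least cost}
Among all sequences $0=i_0<\dots<i_l=m$ with a link, in either order, chosen between each two consecutive terms, take one of least total cost. This cost is $O(h)$. Define $\phi_i$ on its indices by $\phi_0=0$ and by $\phi_i-\phi_j=c_{ij}$ for each chosen link $(i,j)$. Then $\phi_i=O(h)$.

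Suppose that $\phi_i-\phi_j\ge c_{ij}$ for two different indices of the sequence. The pair is not forbidden, for otherwise all chosen links between them would have the opposite order and positive cost, giving $\phi_i<\phi_j$. By \eqref{eq:link} it is a link. By minimality, $c_{ij}$ is at least the total cost of the chosen links between $i$ and $j$, and this is at least $\phi_i-\phi_j$. We have shown that $\phi_i-\phi_j\le c_{ij}$ always, and that $[a_j^-,a_i^+]$ is a chord in case of equality. This is also true for $i=j$. In particular, $\phi_i=\phi_j$ if the two fibers coincide.

Set $f(a_i^\pm)=e\cdot a_i^\pm+\phi_i$. For $x\in\{a_i^\pm\}$ and $x'\in\{a_j^\pm\}$ we have $c(a_i^+,x)=c(x',a_j^-)=0$, so
\[
f(x)-f(x')-d(x,x')=\phi_i-\phi_j-c(x,x')\le c_{ij}-c(x,x')\le0.
\]
If equality holds and $x\ne x'$, then $a_i^+,x,x',a_j^-$ lie in this order on a chord, whence $x=a_i^+$ and $x'=a_j^-$. Thus $f$ is $1$-Lipschitz, and every tight pair spans a chord from a point $a_i^+$ to a point $a_j^-$. The sign of $e\cdot\nu$ distinguishes these two kinds of points.

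The graph of tight pairs is connected. Let $x_0,\dots,x_N=a^-$ be a shortest path in it. Then (ii) and (iii) hold. The argument for \eqref{eq:link} shows that $x_{N-1}\to a^+$ and $x_{N-2}\to a^-$ as $h\to0$. This gives (i), and also $N\ge3$ because $x_0\ne a^\pm$.
\end{proof}

\section{Propagation along a chain of chords}\label{sec:prop}

Fix a chain as in Proposition~\ref{prop:chain} and write $a=x_{N-1}$. After adding a constant to $f$, we have $|f(x_i)-\ell(x_i)|<\delta$ for a given function $\ell=\ell_{e,b}$. For data $g$ that are smooth near $x_0$, put
\[
M(g)=\partial_{\nn}u_g(x_0).
\]
We construct a family of data whose steepest chords stay close to $[a,x_N]$, and along which $M$ is not constant.

\begin{proposition}[The last chord influences $x_0$]\label{prop:influence}
There are $\kappa<1$ and disjoint caps $\Sigma_i=\pO\cap\overline B_{\rho_0}(x_i)$ with the following property. For every small $\rho>0$ there are $F\in C(\pO)$, smooth on $\Sigma_0$ and $\Sigma_N$, a function $0\le w\in C_c^\infty(B_{\rho/2}(x_N))$, and numbers $1<\lambda_0<\lambda_1\le1+\rho$, such that the functions
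\[
f_\lambda=F-|\cdot-a|\min(w,\lambda-\lambda_0),\qquad\lambda_0\le\lambda\le\lambda_1,
\]
satisfy:
\begin{enumerate}[\rm(i)]
\item $|f_\lambda-\ell|<2\delta$, $|F(a)-f(a)|\le\rho$, and $\Lip(f_\lambda;\Sigma_i)\le\kappa$ for all $i$;
\item $f_\lambda$ is $\lambda$-Lipschitz, and its tight pairs are exactly the pairs $(a,y)$ with
\[
y\in P_\lambda:=\{y\in\pO\cap\overline B_{\rho/2}(x_N):w(y)\ge\lambda-\lambda_0\};
\]
\item $M(f_{\lambda_1})<M(f_{\lambda_0})$, and neither number is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1: the base datum}
By transversality we can choose $\kappa_1<\kappa_0<\kappa<1$ and a small $\rho_0$ such that points of adjacent caps are joined by chords, and $\Lip(|\cdot-y|;\Sigma_i)\le\kappa_1$ for $y\in\Sigma_{i\pm1}$. Given $\rho<\rho_0$, let $\vartheta\ge0$ be smooth, small in $C^1$, and zero exactly on $\overline B_{\rho/2}(x_N)$. Extend $f$ by
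\[
f(y)=\begin{cases}
f(x_1)-\varsigma_1|y-x_1|&\text{on }\Sigma_0,\\
f(x_i)-\varsigma_i\kappa_0|y-x_i|&\text{on }\Sigma_i,\ 1\le i\le N-1,\\
f(a)-|y-a|+\vartheta(y)&\text{on }\Sigma_N.
\end{cases}
\]
Then $\Lip(f;\Sigma_i)\le\kappa_0$, and $f$ is $1$-Lipschitz on the union of the caps. For adjacent caps this follows from $\kappa_1<\kappa_0$. For the others it holds strictly by Proposition~\ref{prop:chain}(iii), if $\rho_0$ is small. A tight pair with second entry in $\Sigma_N$ has first entry $a$. We may also assume that $|f-\ell|<\delta$ on the caps.

Let $f^-=\max_y(f(y)-d(y,\cdot))$ and $f^+=\min_y(f(y)+d(y,\cdot))$, with $y$ ranging over the caps. The median of $f^-,\ell,f^+$ is a $1$-Lipschitz extension of $f$ within $\delta$ of $\ell$. We extend $f$ to $\pO$ as a convex combination of this median and $f^-$, giving $f^-$ a small positive weight. If $(y',y)$ is tight and $y\in\Sigma_N$, then this pair is tight for $f^-$. Hence $y'$ lies on a shortest path joining a tight pair $(y'',y)$ of points of the caps. This path is the chord $[a,y]$, so $y'=a$. Put $\Sigma'=\pO\cap\overline B_{\rho_0/2}(x_N)$. By compactness there is $\theta>0$ with
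\begin{equation}\label{eq:slack}
f(y')-f(y)\le(1-\theta)\,d(y',y)\quad\text{for }y\in\Sigma',\ y'\in\pO\setminus\Sigma_{N-1}.
\end{equation}

\step{Step 2: the perturbations}
We choose smooth functions $\varphi_N,\dots,\varphi_1$ in this order, with $\varsigma_i\varphi_i\ge0$ and $\varphi_i(x_i)\ne0$. Together with $\varphi_{N-1}$ we choose a perturbation $f^*\le f$ of the base datum. Each perturbation is taken small in $C^2$ in terms of all earlier choices. Write $f^{(N-1)}=f$ and $f^{(i)}=f^*$ for $i\le N-2$, and set
\[
U_i=-\varsigma_i\,u_{f^{(i)}},\qquad V_i=-\varsigma_i\,u_{f^{(i)}+\varphi_{i+1}}.
\]
We will arrange that
\begin{equation}\label{eq:gap}
\os_{U_i}(x_i)\le1<\us_{V_i}(x_i),\qquad0\le i\le N-1.
\end{equation}
Suppose that \eqref{eq:gap} is known for some $i\ge1$. Fix $1<\mu_i<\mu_i'<\us_{V_i}(x_i)$. On $\Sigma_i$ the function $-\varsigma_if$ is a convex cone, so its small $C^2$ perturbations lie in one class $\mathcal A(\kappa,A)$. Let $\eta_i<\rho_0$ be such that Lemma~\ref{lem:stab} applies at $x_i$ both to $(U_i,\mu_i)$ and to $(V_i,\mu_i')$. We then require
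\begin{equation}\label{eq:req}
\supp\varphi_i\subset B_{\eta_i}(x_i),\qquad|D\varphi_i|\le\mu_i'-\mu_i,
\end{equation}
and that the perturbations still to be chosen have total supremum norm at most $\eta_i$.

First let $\varphi_N=-|\cdot-a|\,w$, where $0\le w\in C_c^\infty(B_{\rho/2}(x_N))$ is small and $w(x_N)>0$. Lemma~\ref{lem:lip} gives the first inequality in \eqref{eq:gap} for $i=N-1$. Moreover, $V_{N-1}\ge U_{N-1}\ge-f(x_N)-d(x_N,\cdot)$, and the first of these inequalities is strict near $x_N$. So Lemma~\ref{lem:hopf} gives the second inequality in \eqref{eq:gap}.

Next take cutoffs $\chi\in C_c^\infty(B_{\eta_{N-1}}(a))$ and $\chi'\in C_c^\infty(B_{\rho_0/2}(x_N))$ with values in $[0,1]$, such that $\chi(a)=1$ and $\chi'=1$ on $\overline B_{\rho/2}(x_N)$. Fix $\Theta>\|D\chi\|_\infty+1$ with $\Theta|\cdot-a|>1$ on $\Sigma_N$. For small $c>0$ put
\[
\varphi_{N-1}=c\chi,\qquad f^*=f-c\chi'\,(\Theta|\cdot-a|-1).
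\]
The function $V_{N-2}$ is $(1+Cc)$-Lipschitz, equals $f(a)+c$ at $a$, and is within $Cc$ of $u_f$, where $C$ does not depend on $c$. It therefore exceeds $f(a)-d(a,\cdot)$ at a fixed interior point of $[x_{N-2},a]$ that is closer to $a$ than $1/C$. For small $c$, Lemma~\ref{lem:hopf} gives the second inequality in \eqref{eq:gap} for $i=N-2$.

By \eqref{eq:slack} and $f^*\le f$, for small $c$ we still have
\[
\varsigma_i\big(f^*-f(x_i)\big)\ge-d(x_i,\cdot)\quad\text{on }\pO,\qquad0\le i\le N-2.
\]
By Lemma~\ref{lem:lip} the same bounds hold for $u_{f^*}$ in $\Ob$. This gives the first inequality in \eqref{eq:gap} for all $i\le N-2$. Now choose $\varphi_{N-2},\dots,\varphi_1$ successively, subject to the requirements above. At each stage $V_i\ge U_i\ge U_i(x_{i+1})-d(x_{i+1},\cdot)$ and $V_i>U_i$ near $x_{i+1}$, so Lemma~\ref{lem:hopf} completes \eqref{eq:gap}.

\step{Step 3: propagation}
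Let $F_0=f^*$, $F_i=F_{i-1}+\varphi_i$ and $D_i=\varsigma_i(M(F_i)-M(F_{i-1}))$. The functions $U_0$ and $V_0$ are differentiable at $x_0$ with the same tangential gradient. So \eqref{eq:gap} for $i=0$ gives $D_1>0$.

Let $1\le i\le N-1$, and suppose that $\varsigma_i=-1$. On $\Sigma_i$ we have $F_{i+1}-F_{i-1}=\varphi_i$. For $z\in\partial B_{\eta_i}(x_i)$, \eqref{eq:req} gives $|\varphi_i(y)|\le(\mu_i'-\mu_i)|z-y|$. By Lemma~\ref{lem:stab},
\[
u_{F_{i-1}}\le E_{\mu_i}F_{i-1}\le E_{\mu_i'}F_{i+1}\le u_{F_{i+1}}\quad\text{on }\Ob\cap\partial B_{\eta_i}(x_i).
\]
On $\pO\setminus B_{\eta_i}(x_i)$ we have $F_{i+1}-F_{i-1}=\varphi_{i+1}\ge0$. Comparison outside the ball gives $M(F_{i+1})\ge M(F_{i-1})$, that is, $D_{i+1}\ge D_i$. If $\varsigma_i=1$, the same argument applies to the negatives of all the functions. Hence $D_N>0$, which means that $M(F_N)<M(F_{N-1})$.

Set $F=F_{N-1}$, $\lambda_0=1+\Theta c$ and $\lambda_1=\lambda_0+\max_{\pO}w$. Then $f_{\lambda_0}=F_{N-1}$ and $f_{\lambda_1}=F_N$. The function $u_f$ is $1$-Lipschitz and has slope one along $[x_0,x_1]$, so $Du_f(x_0)$ is a unit vector parallel to this chord. Thus $M(f)\ne0$. Since all perturbations are small, Corollary~\ref{cor:cont} completes (iii), and (i) holds as well.

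\step{Step 4: tight pairs}
Let $y'\ne y$ be boundary points. If $y\notin\Sigma'$, we use that $f_\lambda\le f+\varphi_1+\dots+\varphi_{N-1}$ with equality at $y$. The right side is $(1+c\|D\chi\|_\infty+c)$-Lipschitz, so $f_\lambda(y')-f_\lambda(y)<\lambda_0d(y',y)$. If $y\in\Sigma'$ and $y'\notin\Sigma_{N-1}$, the same conclusion follows from \eqref{eq:slack}. In the remaining case, $f_\lambda(y')\le F(a)-\kappa_0|y'-a|$, and
\[
f_\lambda(y)-F(a)+\lambda|y-a|=\vartheta+c(1-\chi')(\Theta|y-a|-1)+|y-a|(\lambda-\lambda_0-w)_+.
\]
The last expression is nonnegative and vanishes exactly on $P_\lambda$. Since $|y-a|\le|y-y'|+\kappa_1|y'-a|$ and $\lambda\kappa_1<\kappa_0$, we obtain (ii).
\end{proof}

\section{Oscillating data and the boundary layer}\label{sec:layer}

We begin with three lemmas in the half-space $\mathbb H=\{x\in\R^n:x_n>0\}$.

\begin{lemma}[Comparison with planes]\label{lem:PL}
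Let $O\subset\mathbb H$ be open, let $V\in C(\overline O)$ be infinity harmonic, and let $p_n>0$. If $V-p\cdot x$ is bounded below in $O$ and nonnegative on $\partial O$, then it is nonnegative in $O$. The same holds for $p\cdot x-V$.
\end{lemma}

\begin{proof}
Let $z\in O$ and $p'=p-\eta e_n$ with $0<\eta<p_n$. For large $T$ we have $V\ge p'\cdot x$ on the boundary of $O'=O\cap\{x_n<T\}$. Choose $z'=z+S\hat p'$ with $z'_n>T$. The cone $p'\cdot z'-|p'||x-z'|$ lies below $p'\cdot x$, with equality at $z$. It also lies below $V$ near infinity in $O'$, because $|p'|$ exceeds the length of the horizontal part of $p$. Comparison gives $V(z)\ge p'\cdot z$, and we let $\eta\to0$. For the second statement use $p'=p+\eta e_n$ and the cone $p'\cdot z'+|p'||x-z'|$, where $z'=z-S\hat p'\notin\overline{\mathbb H}$.
\end{proof}

\begin{lemma}[A Liouville theorem]\label{lem:liouville}
Let $\xi\in\partial\mathbb H$ and $0<\beta_-\le\beta_+$. Suppose that $W\in C(\overline{\mathbb H})$ is infinity harmonic and
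\[
\beta_-x_n-C_0\le W-\xi\cdot x\le\beta_+x_n+C_0.
\]
Then $|W-\xi\cdot x-\beta x_n|\le C_0$ for some $\beta\in[\beta_-,\beta_+]$.
\end{lemma}

\begin{proof}
Solve the Dirichlet problem in large half-balls with datum $W(x)-W(x-x_ne_n)+\xi\cdot x$, and pass to a limit. This gives an infinity harmonic $V$ with $|V-W|\le C_0$ and $V=\xi\cdot x$ on $\partial\mathbb H$. By Lemma~\ref{lem:PL}, $\beta_-x_n\le V-\xi\cdot x\le\beta_+x_n$. Let $\beta$ be the least number such that $V\le P\cdot x$ with $P=\xi+\beta e_n$. We show that $V=P\cdot x$.

Comparison with cones in large half-balls shows that $V$ has Lipschitz constant at most $|P|$. Suppose that $\limsup_{|x|\to\infty}V(x)/|x|<\mu$ for some $\mu\in(|\xi|,|P|)$. Then the same comparison gives $V\le\xi\cdot y+\mu|x-y|$ for all $y\in\partial\mathbb H$. Minimizing in $y$ contradicts the choice of $\beta$. So there are $z_j\to\infty$ with $V(z_j)/|z_j|\to|P|$, and necessarily $\hat z_j\to\hat P$.

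Let $p=\xi+\beta'e_n$ with $0<\beta'<\beta$, so that $P\cdot\hat p>|p|$. Given $y\in\partial\mathbb H$, put $z=y+t|z_j|\hat p$. If $t>0$ is small and then $j$ is large,
\[
V(z)\ge V(z_j)-|P||z_j-z|=|z_j|\big(tP\cdot\hat p-O(t^2)-o(1)\big)\ge p\cdot z.
\]
The cone $p\cdot z-|p||x-z|$ thus lies below $V$ at its vertex, on $\partial\mathbb H$, and near infinity, where $V\ge-|\xi||x|$. Hence $V\ge p\cdot x$ on $[y,z]$. These segments cover $\mathbb H$, and we let $\beta'\to\beta$.
\end{proof}

\begin{lemma}[A single notch]\label{lem:notch}
Let $0<k'<k''<k$. There is $\theta\in(0,1)$ with the following property. If $V$ is infinity harmonic in $\mathbb H\cap B_1$ and continuous on the closure, $V\ge-k'|x|$, and $V=k|x|$ on $\partial\mathbb H\cap B_1$, then $V\ge k''\theta$ on $\overline{\mathbb H}\cap\partial B_\theta$.
\end{lemma}

\begin{proof}
Define $\theta_0$ by $k''(1-2\theta_0)=k'$. Suppose that $0<|z|\le\theta_0$ and $V(z)\ge\mu|z|$ with $k''\le\mu\le k$. The cone $\mu(|z|-|x-z|)$ lies below $V$ at $z$ and on the boundary of the half-ball, hence everywhere. If $|z'|=|z|/2$ and the angle between $z$ and $z'$ is $\phi$, this gives $V(z')\ge\mu(1-\phi^2)|z'|$. Start on $\partial\mathbb H$ with $|z|=\theta_0$ and $\mu=k$. Every direction of $\overline{\mathbb H}$ is reached in $m$ such steps with $\phi\le\pi/(2m)$. Choose $m\ge2$ with $k(1-\pi^2/(4m^2))^m\ge k''$, and put $\theta=2^{-m}\theta_0$.
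\end{proof}

We return to $\Omega$. Let $q_1,q_2\in C(\Ob)$ and put $M_j(g)=-\Lambda_{q_j}(g)(x_0)$. Let $\Sigma=\pO\cap\overline B$ be a cap that does not contain $x_0$, let $U\Subset B$ be open, and let $P\subset U$ be compact. Fix numbers $\kappa<k_0<k_1<k_2<k_3$. Let $\mathcal G$ be a family of smooth functions, bounded in $C^2$, with $\Lip(g;\Sigma)\le\kappa$. We assume that the slopes for the two potentials are separated in the following sense.
\begin{enumerate}
\item[(S)] There is $r_0>0$ such that, if $g\in\mathcal G$, $r\le r_0$, $j\in\{1,2\}$, $\Di u=q_ju$ in $\Omega$ and $|u-g|\le r$ on $\pO$, then
\[
E_{k_{2j-2}}g-r\le u\le E_{k_{2j-1}}g+r\quad\text{in }U\cap\Ob.
\]
\end{enumerate}

\begin{proposition}[From slopes to Dirichlet data]\label{prop:layer}
Assume {\rm(S)}. There are $c\in(0,1]$ and $\chi_0,\zeta\in C_c^\infty(U;[0,1])$, with $\chi_0=1$ on $P$, such that the following holds. Given $\tau\in(0,1)$, for all sufficiently small $r$ and all $g\in\mathcal G$ there is a smooth $\tilde g$ with $|\tilde g-g|\le2r$ on $\pO$ and
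\[
M_1\big(g+r(c\chi_0-2\tau\zeta)\big)\le M_1(\tilde g),\qquad M_2(\tilde g)\le M_2(g).
\]
\end{proposition}

\begin{proof}
\step{Step 1: the notched datum}
Choose cutoffs $\chi_0,\chi,\zeta\in C_c^\infty(U;[0,1])$ and an open set $U_1\supset\supp\chi$ such that $\chi_0=1$ on $P$, $\chi=1$ on $\supp\chi_0$ and $\zeta=1$ on $\overline U_1$. Fix $\rho_*\in(0,1/2)$ with $(k_2+\kappa)\rho_*\le\min(1,(k_2-\kappa)/2)$. Let $\theta$ be given by Lemma~\ref{lem:notch} for $k'=k_1$, $k''=(k_1+k_2)/2$ and $k=k_2$. Put $c=(k''-k_1)\theta\rho_*$.

Let $Y_r$ be a maximal $r$-separated subset of $\Sigma$, and define on $\Sigma$
\[
h_r(x)=\min\Big\{r,\ \min_{y\in Y_r}\big(g(y)-g(x)+k_2|x-y|\big)\Big\}\in[0,r].
\]
Choose a smooth $\tilde h_r$ within $r^2$ of $h_r$, and set $\tilde g=g-\tau r\zeta+\chi\tilde h_r$. We treat both inequalities at once by writing
\[
(g^\flat,g^\sharp)=\big(g+r(c\chi_0-2\tau\zeta),\ \tilde g\big)\ \text{ if }j=1,\qquad(g^\flat,g^\sharp)=(\tilde g,g)\ \text{ if }j=2.
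\]
In both cases $g^\flat\le g^\sharp$ outside $U_1$, with equality outside $\supp\zeta$. We must show that $M_j(g^\flat)\le M_j(g^\sharp)$.

\step{Step 2: gluing}
For constants $1<R<T$ to be chosen, let
\[
O_r=\{z\in U\cap\Omega:\dist(z,\pO)<Tr\},\quad Q_r=\{z\in U_1\cap\Omega:\dist(z,\pO)<Rr\}.
\]
Fix $K>\|q_j\|_\infty(1+\sup_{\mathcal G}\|g\|_{C(\Ob)})$. If the DN map is defined by largest solutions, let $v^\flat=u^+_{q_j,g^\flat}$. Let $v^\sharp$ solve $\Di v^\sharp=K$ in $O_r$, with datum $g^\sharp$ on $\partial O_r\cap\pO$ and $v^\flat$ on $\partial O_r\cap\Omega$. If the DN map is defined by smallest solutions, let instead $v^\sharp=u^-_{q_j,g^\sharp}$, and let $v^\flat$ solve $\Di v^\flat=-K$ in $O_r$ with data $g^\flat$ and $v^\sharp$. In either case,
\begin{equation}\label{eq:layerbound}
|v^\flat-g|+|v^\sharp-g|\le C_Tr\quad\text{in }O_r.
\end{equation}
For the extremal solution this follows from (S). For the other function, compare with $g\pm Ar(2-e^{-\dist(\cdot,\pO)/r})$. If $A=A(T)$ is large, the infinity Laplacian of these barriers tends to $\mp\infty$ uniformly in $O_r$ as $r\to0$.

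We claim that, for suitable $R,T$ and all small $r$,
\begin{equation}\label{eq:interface}
v^\flat<v^\sharp\quad\text{on the closure of }\partial Q_r\cap\Omega.
\end{equation}
Assume this, and consider largest solutions. Define $v$ to be $v^\sharp$ in $Q_r$, $\max(v^\flat,v^\sharp)$ in $O_r\setminus Q_r$, and $v^\flat$ elsewhere. Both $v^\flat$ and $v^\sharp$ are subsolutions of the equation, the latter by \eqref{eq:layerbound} and the choice of $K$. Near $\partial Q_r\cap\Omega$ we have $v=v^\sharp$. At a point of $\partial O_r\cap\Omega$, a test function touching $v$ from above also touches $v^\flat$. So $v$ is a subsolution with datum $g^\sharp$. It follows that $u^+_{q_j,g^\flat}\le v\le u^+_{q_j,g^\sharp}$ near $x_0$, with equality at $x_0$. Hence $M_j(g^\flat)\le M_j(g^\sharp)$. For smallest solutions, one glues a supersolution in the same way.

\step{Step 3: blow-up}
Suppose that \eqref{eq:interface} fails at points $z_r$, for a sequence $r\to0$ and data $g=g_r\in\mathcal G$. Let $y_r$ be the boundary point nearest to $z_r$. Rotate so that $\nn(y_r)=e_n$, and rescale each function $v$ to $r^{-1}(v(y_r+rx)-g(y_r))$. By \eqref{eq:layerbound} and (F2), the following limits exist along a subsequence:
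\begin{itemize}
\item $y_r\to y_*\in\overline U_1$, and the tangential gradient of $g$ at $y_r$ tends to $\xi$, where $|\xi|\le\kappa$;
\item the rescaled sets $Y_r$ tend locally to a $1$-separated and $1$-dense set $Y\subset\partial\mathbb H$;
\item the rescaled functions $v^\flat,v^\sharp$ tend locally uniformly to infinity harmonic functions $V^\flat,V^\sharp$ in the closed slab $0\le x_n\le T$;
\item the rescaled points $z_r$ tend to $z=z_ne_n$, where $0\le z_n\le R$, and $z_n=R$ unless $\chi(y_*)=0$.
\end{itemize}
By assumption, $V^\flat(z)\ge V^\sharp(z)$.

The extremal solution converges in all of $\overline{\mathbb H}$. By (S) and \eqref{eq:E}, its limit satisfies the hypothesis of Lemma~\ref{lem:liouville} with $C_0=2$. We obtain $p=\xi+\beta e_n$ with $\beta>0$ and $k_{2j-2}\le|p|\le k_{2j-1}$ such that, for both $V=V^\flat$ and $V=V^\sharp$, the difference $V-p\cdot x$ is bounded in the slab and has modulus at most $2$ on $\{x_n=T\}$. Put $p^\pm=p\pm(4/T)e_n$, and assume that $4/T<(k_0^2-\kappa^2)^{1/2}$, so that $p^-_n>0$. If $V=\xi\cdot x+m$ on $\partial\mathbb H$ with $|m|\le2$, then Lemma~\ref{lem:PL} gives
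\begin{equation}\label{eq:flat}
p^-\cdot x+m\le V\le p^+\cdot x+m.
\end{equation}
This applies to the limit without notches, with $m=c\chi_0(y_*)-2\tau$ if $j=1$ and $m=0$ if $j=2$. The other limit has the boundary values
\begin{equation}\label{eq:notched}
\xi\cdot x-\tau+\chi(y_*)\min\Big\{1,\ \min_{y\in Y}\big(k_2|x-y|-\xi\cdot(x-y)\big)\Big\}.
\end{equation}

\step{Step 4: the steeper solution}
Let $j=2$. Then $V^\flat$ has the boundary values \eqref{eq:notched}, and $|p^+|\ge k_2$. For $y\in Y$, the cone $\xi\cdot y-\tau+|p^+||x-y|$ lies above $V^\flat$ on both faces of the slab and near infinity, hence in the slab. If $z_n=R$, choose $y$ within distance $1$ of the point where the line $z+\R p^+$ meets $\partial\mathbb H$. This gives
\[
V^\flat(z)\le p^+\cdot z-\tau+C/R,
\]
where $C$ depends only on $k_3$. If $z_n<R$, then $\chi(y_*)=0$ and the same bound follows from \eqref{eq:flat}. Since $V^\sharp(z)\ge p^-\cdot z$, we get
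\begin{equation}\label{eq:final}
V^\sharp(z)-V^\flat(z)\ge\tau-C/R-8R/T.
\end{equation}

\step{Step 5: the less steep solution}
Let $j=1$. Now $V^\sharp$ has the boundary values \eqref{eq:notched}, and $|p^-|\le k_1$. Lemma~\ref{lem:PL} gives $V^\sharp\ge p^-\cdot x-\tau$. Suppose that $\chi_0(y_*)>0$, so that $\chi(y_*)=1$ and $z_n=R$. For $y\in Y$ we have $V^\sharp\ge V^\sharp(y)-k_1|x-y|$ in the slab. By the choice of $\rho_*$, we also have $V^\sharp=V^\sharp(y)+k_2|x-y|$ on $\partial\mathbb H\cap B_{\rho_*}(y)$. Lemma~\ref{lem:notch} yields
\[
V^\sharp\ge p^-\cdot x-\tau+c
\]
on the half-spheres $|x-y|=\theta\rho_*$. This inequality also holds on the rest of $\partial\mathbb H$ outside these balls, by \eqref{eq:notched}, and on $\{x_n=T\}$. By Lemma~\ref{lem:PL} it holds at $z$. Thus $V^\sharp(z)\ge p^-\cdot z-\tau+c\chi_0(y_*)$ in all cases. Together with \eqref{eq:flat} for $V^\flat$, this gives \eqref{eq:final} again.

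Choose $R$ and then $T$ so large that the right side of \eqref{eq:final} is positive. This choice depends only on $\tau$, $\kappa$, $k_0$ and $k_3$. We reach a contradiction, which proves \eqref{eq:interface}.
\end{proof}

\section{Uniqueness from one boundary point}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $q_1\ne q_2$.

\step{Step 1: the chord and the data}
By Lemma~\ref{lem:xray} there is a chord $[a^-,a^+]$, with direction $e'$ arbitrarily close to $e$, over which $q_1-q_2$ has nonzero integral. The sum $|z-a^+|+|z-a^-|$ is constant on the chord, so the integral of $(q_1-q_2)|z-a^\pm|$ is nonzero for one of the two signs. By \eqref{eq:scaling}, hypothesis \eqref{eq:hyp} is unchanged if we replace $(e,b)$ by $(-e,-b)$ and exchange largest and smallest solutions. This exchanges $a^+$ and $a^-$, so we may assume that the weight $|z-a^+|$ gives a nonzero integral. Then there is $b'$ near $b$ such that $\ell=\ell_{e',b'}$ satisfies
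\[
|\ell-\ell_{e,b}|<\delta/2\ \text{ on }\Ob,\qquad\int_{[a^-,a^+]}(q_1-q_2)\,\ell\,|z-a^+|\,ds\ne0.
\]
Apply Proposition~\ref{prop:chain} with a small $\delta'<\delta/8$, and add $b'$ to $f$. Let $I$ be given by \eqref{eq:I} for $a=x_{N-1}$, $a'=x_N$ and $m=f(a)$. For small $\delta'$ we have $I(q_1)\ne I(q_2)$. After relabeling, $I(q_1)-I(q_2)=3\eta>0$.

Let $\kappa,\rho_0$ be given by Proposition~\ref{prop:influence}. Choose $\rho$ with $\sqrt\rho<\rho_0/2$, so small that Proposition~\ref{prop:slope} applies to both potentials, and take the corresponding family $f_\lambda$. The triples $(f_\lambda,\lambda,y)$ with $\lambda\in[\lambda_0,\lambda_1]$ and $y\in P_\lambda$ form a compact subset of $\mathcal T_\rho$. Let $B=B_{\rho_0/2}(x_N)$ and $\Sigma=\pO\cap\overline B$. On $\Sigma$, each $f_\lambda$ is the maximum of two smooth functions with uniform bounds. So all $f_\lambda$, and all their averages, lie in one class $\mathcal A(\kappa,A)$.

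Fix $\eps=t_k^{-2}$ with $k$ large. By \eqref{eq:hyp} and \eqref{eq:scaling},
\[
M^\eps(g):=-\Lambda_{\eps q_1}(g)(x_0)=-\Lambda_{\eps q_2}(g)(x_0)
\]
for all smooth $g$ within $\delta/4$ of some $f_\lambda$. If $g\le g'$ with equality at $x_0$, then $M^\eps(g)\le M^\eps(g')$.

\step{Step 2: separation of slopes}
For $\lambda_*\in[\lambda_0,\lambda_1]$ and $j=1,2$, define
\[
k_{2j-2}=\lambda_*-\eps(I(q_j)+\eta),\qquad k_{2j-1}=\lambda_*-\eps(I(q_j)-\eta).
\]
Then $\kappa<k_0<k_1<k_2<k_3$. We claim that there is a neighborhood $U\Subset B$ of $P_{\lambda_*}$ in which (S) holds for the potentials $\eps q_1,\eps q_2$ and for all $g$ that are uniformly close to $f_{\lambda_*}$ and satisfy $g|_\Sigma\in\mathcal A$. Otherwise there is a sequence of violations with $g\to f_{\lambda_*}$ and $r\to0$, at points tending to some $y\in P_{\lambda_*}$. By (F2), the corresponding solutions $u$ converge along a subsequence to a solution $u_*$ with potential $\eps q_j$ and datum $f_{\lambda_*}$. Proposition~\ref{prop:slope} gives $k_{2j-2}<\us_{u_*}(y)\le\os_{u_*}(y)<k_{2j-1}$. Lemma~\ref{lem:stab}, applied with $v=u\mp r$, then excludes the violations.

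The sets $P_\lambda$ with $\lambda$ near $\lambda_*$ lie in one compact subset of $U$. By compactness, we can therefore divide $[\lambda_0,\lambda_1]$ into finitely many closed intervals $J$, each with its own set $U$, compact set $P\subset U$ and numbers $k_i$, and find $\gamma>0$ with the following property. If $\lambda\in[\lambda_0,\lambda_1]$ and $\dist(\lambda,J)\le\gamma$, then $P_\lambda\subset P$, and (S) holds, with one $r_0$, for all $g$ within $\gamma$ of $f_\lambda$ with $g|_\Sigma\in\mathcal A$.

\step{Step 3: smoothing}
Let $\gamma'>0$ be much smaller than $\gamma$, $\delta$ and $\eps$. Choose a smooth $\hat F$ within $\gamma'$ of $F$ that equals $F$ on $\Sigma$ and near $x_0$. Let $\pi$ be a smooth probability density supported in $(0,\gamma')$, with distribution function $\Xi$. Put $f_\lambda=F$ for $\lambda<\lambda_0$, and define
\[
g_\lambda=\hat F-F+\int f_{\lambda-s}\,\pi(s)\,ds=\hat F-|\cdot-a|\int_0^{w}\Xi(\lambda-\lambda_0-s)\,ds.
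\]
These functions are smooth, bounded in $C^2$ uniformly in $\lambda$, and within $C\gamma'$ of $f_\lambda$. Their restrictions to $\Sigma$ lie in $\mathcal A$. With $D=\diam\Omega$,
\begin{equation}\label{eq:incr}
g_{\lambda'}\le g_\lambda+D(\lambda-\lambda')\mathbf 1_P\quad\text{on $\pO$, for }\lambda'<\lambda\text{ in }J.
\end{equation}

\step{Step 4: the measurement does not react}
Fix a smooth $\zeta_0$ with values in $[0,1]$ that equals $1$ on $\overline B$ and $0$ near $x_0$. For each $J$, apply Proposition~\ref{prop:layer} to the potentials $\eps q_j$ and the family $\mathcal G=\{g_\lambda-s\zeta_0:\lambda\in J,\ 0\le s\le\gamma'\}$. Since the two measurements agree, its two inequalities combine to give
\[
M^\eps\big(g+r(c\chi_0-2\tau\zeta)\big)\le M^\eps(g),\qquad g\in\mathcal G,
\]
for every $\tau\in(0,1)$ and all small $r$. By \eqref{eq:incr} and monotonicity,
\[
M^\eps\big(g_{\lambda'}-(s+2\tau r)\zeta_0\big)\le M^\eps(g_\lambda-s\zeta_0)\quad\text{if }\lambda,\lambda'\in J,\ \lambda-\lambda'=cr/D.
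\]
Start with $\lambda=\lambda_1$ and $s=0$, and cross each interval $J$ in finitely many such steps. The parameter $s$ increases by $2\tau D|J|/c$ on $J$. Since $c$ does not depend on $\tau$, the total increase is less than $\gamma'$ when $\tau$ is small. Hence
\[
M^\eps(g_{\lambda_0}-s\zeta_0)\le M^\eps(g_{\lambda_1})\quad\text{for some }s\in[0,\gamma'].
\]

Now let $k\to\infty$, so that $\eps$ and $\gamma'$ tend to zero. The two data converge uniformly to $f_{\lambda_0}$ and $f_{\lambda_1}$, and they equal $F$ in a fixed neighborhood of $x_0$. By \eqref{eq:conv} and Corollary~\ref{cor:cont}, $M(f_{\lambda_0})\le M(f_{\lambda_1})$. This contradicts Proposition~\ref{prop:influence}(iii).
\end{proof}

\begin{remark}[Affine data alone do not suffice]\label{rem:hidden}
Let $\mathcal V=\{z:[x_0,z]\subset\Ob\}$, and suppose that $q$ vanishes in a neighborhood of $\mathcal V$. Given $e$, choose $z^\pm\in(x_0+\R e)\setminus\Ob$ just beyond the two ends of the fiber of $x_0$. In a thin tube around $[z^-,z^+]$, the function $t^{-1}u^\pm_{q,t\ell_{e,b}}$ is infinity harmonic and tends to $\ell_{e,b}$. The latter lies between the cones $\ell_{e,b}(z^\pm)\mp|z-z^\pm|$, strictly so on the lateral boundary. For large $t$ the rescaled solution is therefore trapped between these cones, which are tangent at $x_0$. Thus $\Lambda_q(t\ell_{e,b})(x_0)=\Lambda_0(t\ell_{e,b})(x_0)$ for every $e$, $b$ and all large $t$. So large affine data measured at $x_0$ fail to determine $q$ whenever $\mathcal V\ne\Ob$.
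\end{remark}

\begin{thebibliography}{SWY08}

\bibitem[BaM12]{BaM} G.~Barles and E.~Mironescu, \emph{On homogenization problems for fully nonlinear equations with oscillating Dirichlet boundary conditions}, arXiv:1205.4496.

\bibitem[Bh05]{Bh} T.~Bhattacharya, \emph{On the behaviour of $\infty$-harmonic functions on some special unbounded domains}, Pacific J. Math. 219 (2005), no.~2.

\bibitem[BM12]{BM} T.~Bhattacharya and A.~Mohammed, \emph{Inhomogeneous Dirichlet problems involving the infinity-Laplacian}, Adv. Differential Equations 17 (2012); arXiv:1104.1462.

\bibitem[Ca80]{Cal} A.~P.~Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980, 65--73.

\bibitem[CG26]{CG} C.~I.~C\^arstea and T.~Ghosh, \emph{An inverse source problem for the Monge--Amp\`ere equation from large boundary data}, arXiv:2606.07064.

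\bibitem[CEG01]{CEG} M.~G.~Crandall, L.~C.~Evans and R.~F.~Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

\bibitem[Fe14]{Fe} W.~M.~Feldman, \emph{Homogenization of the oscillating Dirichlet boundary condition in general domains}, J. Math. Pures Appl. 101 (2014); arXiv:1303.1854.

\bibitem[Ho14]{Ho} G.~Hong, \emph{Boundary differentiability for inhomogeneous infinity Laplace equations}, Electron. J. Differential Equations 2014, no.~72, 1--6.

\bibitem[Je93]{Je} R.~Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. 123 (1993), 51--74.

\bibitem[Ki23]{Kian} Y.~Kian, \emph{Determination of quasilinear terms from restricted data and point measurements}, arXiv:2309.06007.

\bibitem[Lin26]{Lin} Y.-H.~Lin, \emph{The Calder\'on problem for the infinity Laplacian with large affine boundary data}, arXiv:2608.17797.

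\bibitem[LW08]{LW} G.~Lu and P.~Wang, \emph{Inhomogeneous infinity Laplace equation}, Adv. Math. 217 (2008), 1838--1868.

\bibitem[ST23]{ST} M.~Salo and L.~Tzou, \emph{Inverse problems for semilinear elliptic PDE with measurements at a single point}, Proc. Amer. Math. Soc. 151 (2023), 2023--2030.

\bibitem[SWY08]{SWY} O.~Savin, C.~Wang and Y.~Yu, \emph{Asymptotic behavior of infinity harmonic functions near an isolated singularity}, Int. Math. Res. Not. IMRN (2008).

\bibitem[SU87]{SU} J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem[UZ26]{UZ} G.~Uhlmann and P.~Zimmermann, \emph{Recovery of rough sources in the inverse Monge--Amp\`ere problem}, arXiv:2610.17519.

\end{thebibliography}

\end{document}
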